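\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_q(\!(t)\!)}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\ophi}{\overline{\varphi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}

\title[Cocompact lattices on $\tilde{A}_n$ buildings, from first principles]{An elementary construction of cocompact lattices on $\tilde{A}_n$ buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

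\begin{document}

\begin{abstract}
Capdeboscq, Rumynin and Thomas showed that $\PGL_d(\Fqt)$ contains type-preserving cocompact lattices $\G_0' < \G_0$ with a single orbit on the vertices of each type in its building, whose vertex stabilisers are, respectively, Singer cycles and normalisers of Singer cycles. We give a short proof from first principles, the same for all $d \geq 2$. It uses neither the theory of central simple algebras nor the vertex-regular lattices of Cartwright--Steger. We then compute the indices of the intersections of $\G_0'$ and $\G_0$ with $\PSL_d(\Fqt)$, and show that these intersections also have a single orbit on the vertices of each type.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix a prime $p$, a power $q$ of $p$ and an integer $d = n+1 \geq 2$. We write $K = \Fqt$ for the field of Laurent series with coefficients in $\Fq$, and $\nu$ for its valuation. The locally compact group $G = \PGL_d(K)$ acts on an affine building $\Delta$ of type $\tilde{A}_n$, whose vertices come in $d$ types. A \emph{cocompact lattice} in $G$ is a discrete subgroup $\G$ for which $\G \backslash G$ is compact.

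Such lattices exist by a general theorem of Borel--Harder \cite{BH}, but examples with a prescribed action on $\Delta$ call for special constructions. Vertex-regular lattices, that is, lattices which are simply transitive on the vertices, were found by Cartwright, Mantero, Steger and Zappa \cite{CMSZ} for $d = 3$, and by Cartwright and Steger \cite{CS} in higher rank. They lie in the automorphism group of a cyclic division algebra. Lubotzky, Samuels and Vishne \cite{LSV} and Sarveniazi \cite{Sa} gave further treatments in the course of constructing Ramanujan complexes. In another direction, Essert \cite{E} constructed lattices on possibly exotic $\tilde{A}_2$--buildings whose vertex stabilisers are Singer groups; these were studied further by Witzel \cite{W}.

Starting from the lattices of \cite{CS}, Capdeboscq, Rumynin and Thomas \cite{CRT} proved the following theorem, which for $d=3$ places a lattice of Essert's kind inside $G$. Our purpose is to give it a simpler proof. Singer cycles are defined in Section \ref{s:singer} below.

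\begin{theorem}\label{t:PGL}
There are cocompact lattices $\G_0' \leq \G_0$ in $G = \PGL_d(\Fqt)$ with the following properties:
\begin{itemize}
\item both preserve types, and both are transitive on the vertices of $\Delta$ of any given type;
\item every vertex stabiliser in $\G_0'$ is isomorphic to a Singer cycle of $\PGL_d(q)$;
\item every vertex stabiliser in $\G_0$ is isomorphic to the normaliser in $\PGL_d(q)$ of a Singer cycle; and
\item each of $\G_0'$ and $\G_0$ is generated by its stabilisers of the $d$ vertices of the standard chamber.
\end{itemize}
\end{theorem}

We also obtain the second main result of \cite{CRT}, in a more precise form. Here $\PSL_d(K)$ means the image of $\SL_d(K)$ in $G$. Throughout, we write $d = p^a b$ with $(p,b) = 1$, and put $\delta = (d,q-1)$.

\begin{theorem}\label{t:PSL}
Let $\Lambda_0' = \G_0' \cap \PSL_d(K)$ and $\Lambda_0 = \G_0 \cap \PSL_d(K)$. Then $\Lambda_0'$ and $\Lambda_0$ are type-preserving cocompact lattices in $\PSL_d(K)$, each transitive on the vertices of any given type, and
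\[ |\G_0' : \Lambda_0'| = \delta, \qquad |\G_0 : \Lambda_0| = \delta p^a. \]
In particular:
\begin{enumerate}
\item $\G_0'$ is itself a cocompact lattice in $\PSL_d(K)$ if and only if $(d,q-1) = 1$; and
\item $\G_0$ is itself a cocompact lattice in $\PSL_d(K)$ if and only if $(d,q-1) = 1$ and $p$ does not divide $d$.
\end{enumerate}
\end{theorem}

\noindent For $d = 3$ and $3 \mid (q-1)$, the transitivity of $\Lambda_0'$ and $\Lambda_0$ is left undecided in \cite[Section 4.2.3]{CRT}. (We refer to the arXiv versions of \cite{CRT} and \cite{LSV} for numbering.)

The proof revolves around one linear operator. We let $G$ act on $\mathbb{F}_{q^d}(\!(t)\!)$, and take $\varphi$ to be the Frobenius map on coefficients, followed by multiplication by a polynomial $1 + \beta t$. In Section \ref{s:construction} we define two subgroups of $G$ in terms of $\varphi$. Their vertex stabilisers are finite because $\varphi$ raises the degree of every non-zero polynomial in $t$. They are transitive on vertices because, modulo $t$, the image of $1 - \varphi$ is a hyperplane. In Section \ref{s:PGL} we take $\G_0'$ and $\G_0$ to be their type-preserving subgroups, and a single geometric lemma then gives both transitivity and generation. Theorem \ref{t:PSL} is deduced in Section \ref{s:PSL} from the determinant of $\varphi$.

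Apart from the definition of $\Delta$, we assume only basic facts about finite fields and power series. The groups we use are not new, and several ideas come from \cite{LSV}, \cite{Sa} and \cite{CRT}. Section \ref{s:relationship} records what we have borrowed and which steps of the earlier proofs have been removed.

\section{Preliminaries}\label{s:preliminaries}

Everything in this section is standard. A bar denotes the image of an invertible linear map in the corresponding projective group.

\subsection{Singer cycles and their normalisers}\label{s:singer}

A \emph{Singer cycle of $\PGL_d(q)$} is the image of a cyclic subgroup of $\GL_d(q)$ which is simply transitive on non-zero vectors. Let $\mE = \mathbb{F}_{q^d}$, and let $\sigma(z) = z^q$ be its Frobenius automorphism. We view $\GL_d(q)$ as the group of $\Fq$--linear automorphisms of $\mE$, and let $\mE$ act on itself by multiplication. Then $S := \mE^\times/\Fq^\times$ is a Singer cycle.

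\begin{lemma}\label{l:singer}
The group $S$ is transitive on the hyperplanes of the $\Fq$--space $\mE$. Its normaliser in $\PGL_d(q)$ is $S\la \overline{\sigma} \ra$, which has order $d|S|$.
\end{lemma}

\begin{proof}
The $\Fq$--dual of $\mE$ is a one-dimensional $\mE$--space. So $\mE^\times$ is transitive on non-zero functionals, and hence on their kernels.

If $\overline{g}$ normalises $S$, then conjugation by $g$ is an $\Fq$--algebra automorphism of $\mE$, so it agrees on $\mE$ with conjugation by some $\sigma^k$. Then $\sigma^{-k}g$ is $\mE$--linear, that is, it lies in $\mE^\times$. Conversely $\sigma$ normalises $\mE^\times$, and $\sigma^k$ is $\mE$--linear exactly when $d \mid k$.
\end{proof}

\subsection{Buildings of type $\tilde{A}_n$}\label{s:buildings}

Let $\cO = \Fq[[t]]$ and let $V$ be a $d$--dimensional $K$--space, so that $G = \PGL(V)$. An \emph{$\cO$--lattice} is the $\cO$--span of a basis of $V$. The vertices of $\Delta$ are the classes $[L]$ of $\cO$--lattices up to scaling, and the chambers are given by the chains
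\[ L_0 \supsetneq L_1 \supsetneq \cdots \supsetneq L_{d-1} \supsetneq L_d = tL_0 \]
(see \cite[Chapter 9]{Ro}). We fix one such chain as the \emph{standard chamber} and write $v_i = [L_i]$, so that $v_d = v_0$.

The \emph{type} of $[gL_0]$ is $\nu(\det g)$ modulo $d$; thus $v_i$ has type $i$. An element $\overline{g} \in G$ adds $\nu(\det g)$ to all types, so an element which fixes a vertex preserves types. For $\G \leq G$, we denote by $\G^+$ the subgroup of type-preserving elements of $\G$.

We call $[L']$ a \emph{successor} of $[L]$ if $L'$ is an $\cO$--sublattice of index $q$ in $L$. Such an $L'$ contains $tL$, so the successors of $[L]$ correspond to the hyperplanes of $L/tL$. The group $G$ preserves this relation, and $v_{i+1}$ is a successor of $v_i$ for $0 \leq i < d$.

Finally, $G$ is transitive on vertices, with compact open stabilisers. Hence a subgroup with finite vertex stabilisers and finitely many orbits of vertices is a cocompact lattice in $G$, and therefore in any closed subgroup of $G$ which contains it.

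\section{The construction}\label{s:construction}

We define the operator $\varphi$ and two subgroups of $G$ in Section \ref{s:operator}, and find their vertex stabilisers in Section \ref{s:stabilisers}.

\subsection{Basic definitions}\label{s:operator}

Take $V = \mE(\!(t)\!)$ and $L_0 = \mE[[t]]$, so that $L_0/tL_0 = \mE$. The group $\GL_d(q)$ acts $K$--linearly on $V$ through the coefficients. In this way we regard $\sigma$ and the elements of $\mE$ as operators on $V$, and $S$ as a subgroup of $G$ fixing $v_0$.

Choose $\beta \in \mE$ whose trace $\Tr(\beta) \in \Fq$ is non-zero, and define
\[ \varphi(z) := (1 + \beta t)\,\sigma(z) \qquad (z \in V). \]
Let
\[ y := \prod_{i=0}^{d-1} \bigl(1 + \beta^{q^i} t\bigr) - 1 = \Tr(\beta)\,t + \cdots \ \in \Fq[t]. \]
Then $y$ is a scalar with $\nu(y) = 1$, so $yL_0 = tL_0$. Three properties of the $K$--linear map $\varphi$ can be read off from its definition:
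\begin{enumerate}
\item[(a)] $\varphi c = c^q \varphi$ for all $c \in \mE$, and $\varphi^d = 1 + y$;
\item[(b)] $\varphi L_0 = L_0$, and $\varphi$ induces $\sigma$ on $L_0/tL_0 = \mE$; and
\item[(c)] $\varphi$ takes each polynomial of degree $k \geq 0$ in $\mE[t]$ to a polynomial of degree exactly $k+1$.
\end{enumerate}

Let $R$ be the set of all operators $c_0 + c_1\varphi + \cdots + c_m \varphi^m$, where $m \geq 0$ and $c_i \in \mE$. By (a), $R$ is a ring containing $y$. Its elements map $L_0$ into $L_0$ and $\mE[t]$ into $\mE[t]$. We put
\[ \cA := R[y^{-1}] = \bigcup_{k \geq 0} y^{-k}R. \]
By (a) again, $\varphi$ normalises both $\mE^\times$ and the group of units $\cA^\times \leq \GL(V)$. We may thus define subgroups of $G$ by
\[ \tG' := \text{the image of } \cA^\times, \qquad \tG := \tG' \la \ophi \ra, \qquad H := S \la \ophi \ra. \]

\begin{lemma}\label{l:step}
Some element of $\tG'$ takes $v_0$ to a successor of $v_0$.
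\end{lemma}

\begin{proof}
The commuting operators $1 - \varphi$ and $1 + \varphi + \cdots + \varphi^{d-1}$ of $R$ have product $-y$. So $1 - \varphi \in \cA^\times$ and $tL_0 \subseteq (1-\varphi)L_0 \subseteq L_0$. By (b), the image of $(1-\varphi)L_0$ in $L_0/tL_0$ is $(1-\sigma)\mE$. This is a hyperplane, since the kernel of $1 - \sigma$ on $\mE$ is $\Fq$.
\end{proof}

\subsection{Vertex stabilisers}\label{s:stabilisers}

We first identify the elements of $\cA$ which are integral on $L_0$.

\begin{lemma}\label{l:integral}
If $f \in \cA$ and $fL_0 \subseteq L_0$, then $f \in R$.
\end{lemma}

\begin{proof}
Write $f = y^{-k}h$ with $h \in R$ and $k \geq 0$ as small as possible, and suppose that $k > 0$. Then $h$ acts as zero on $L_0/tL_0$. Using $\varphi^d = 1 + y$, we may write
\[ h = yh' + \sum_{i=0}^{d-1} c_i \varphi^i \qquad (h' \in R,\ c_i \in \mE). \]
By (b), the polynomial $\sum_{i=0}^{d-1} c_i X^{q^i}$ vanishes at all $q^d$ elements of $\mE$. Its degree is less than $q^d$, so every $c_i$ is zero. Thus $f = y^{-(k-1)}h'$, contrary to the choice of $k$.
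\end{proof}

\begin{prop}\label{p:stabilisers}
The stabiliser of $v_0$ in $\tG'$ is $S$, and its stabiliser in $\tG$ is $H$. The group $H$ is isomorphic to the normaliser of $S$ in $\PGL_d(q)$.
\end{prop}

\begin{proof}
Suppose that $u \in \cA^\times$ and that $\overline{u}$ fixes $v_0$. After multiplying $u$ by a power of $y$, we have $uL_0 = L_0$. By Lemma \ref{l:integral}, both $u$ and $u^{-1}$ lie in $R$, so $u$ maps $\mE[t]$ \emph{onto} itself. Write $u = c_0 + \cdots + c_m\varphi^m$ with $c_m \neq 0$. By (c), $u$ raises the degree of every non-zero polynomial by exactly $m$. As $1 \in u(\mE[t])$, we must have $m = 0$, that is, $u \in \mE^\times$.

Hence $\Stab_{\tG'}(v_0) = S$. Since $\ophi$ fixes $v_0$, it follows that $\Stab_{\tG}(v_0) = S\la \ophi \ra = H$.

By (b) and Lemma \ref{l:singer}, the action on $L_0/tL_0$ maps $H$ onto the normaliser $S\la\overline{\sigma}\ra$, of order $d|S|$. Since $\varphi^d$ is a scalar, $|H| \leq d|S|$, and so this map is an isomorphism.
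\end{proof}

\section{Lattices in all cases $d \geq 2$}\label{s:lattices}

We prove Theorem \ref{t:PGL} in Section \ref{s:PGL} and Theorem \ref{t:PSL} in Section \ref{s:PSL}.

\subsection{Lattices in $\PGL_d(\Fqt)$}\label{s:PGL}

All of the geometry we need is contained in the next lemma.

\begin{lemma}\label{l:geometry}
Let $\G \leq G$. Suppose that the orbit $\G v_0$ contains a successor of $v_0$, and that $\Stab_\G(v_0)$ is transitive on the successors of $v_0$. Then:
\begin{enumerate}
\item $\G$ is transitive on the vertices of $\Delta$; and
\item $\G^+$ is transitive on the vertices of each type, and is generated by the groups $\Stab_\G(v_i)$ for $0 \leq i < d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set of vertices \emph{closed} if it contains all successors of its members. A non-empty closed set contains every vertex. Indeed, given $[L]$ and $[L']$ we may scale so that $L' \subseteq L$, and then a composition series of the finite $\cO$--module $L/L'$ gives a chain of successors from $[L]$ to $[L']$.

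The set $\G v_0$ contains all successors of $v_0$, so it is closed. This proves (1). It follows that for every vertex $v$, the group $\Stab_\G(v)$ is transitive on the successors of $v$.

Let $\Sigma \leq \G^+$ be the subgroup generated by the $\Stab_\G(v_i)$. The successors of $v_i$ form the set $\Stab_\G(v_i)\,v_{i+1}$, so $\Sigma v_0 \cup \cdots \cup \Sigma v_{d-1}$ is closed. Comparing types, $\Sigma v_i$ consists of all vertices of type $i$. In particular $\G^+ v_0 = \Sigma v_0$, and so $\G^+ = \Sigma \Stab_\G(v_0) = \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PGL}]
Define
\[ \G_0' := (\tG')^+ \quad \text{and} \quad \G_0 := \tG^+. \]
By Lemmas \ref{l:singer} and \ref{l:step}, both $\tG'$ and $\tG$ satisfy the hypotheses of Lemma \ref{l:geometry}. Passing to the type-preserving subgroup does not change vertex stabilisers. So part (2) of that lemma gives the assertions about transitivity and generation. By part (1) and Proposition \ref{p:stabilisers}, every vertex stabiliser in $\G_0'$ is conjugate in $G$ to the Singer cycle $S$, and every vertex stabiliser in $\G_0$ is conjugate in $G$ to $H$, which is isomorphic to the normaliser of $S$ in $\PGL_d(q)$. Having finite vertex stabilisers and $d$ orbits of vertices, both groups are cocompact lattices.
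\end{proof}

\begin{remark}
It is also noted in \cite{CRT} that $S$ lies in a copy of $\PGL_d(q)$ in $G$, which meets $H$ in a subgroup of index $p^a$. To see this here, take $\beta$ in the subfield $\mE_0$ of degree $p^a$ over $\Fq$, with non-zero trace from $\mE_0$ to $\Fq$. Then $\Tr(\beta) \neq 0$ since $p \nmid b$. Also $\Fq(\beta) = \mE_0$, since that trace vanishes on the smaller intermediate fields. Now $\varphi^k = x_k\sigma^k$, where $x_k = \prod_{i=0}^{k-1}(1 + \beta^{q^i}t)$ has constant term $1$. Evaluating at $1 \in V$ shows that $\varphi^k \in K^\times\GL_d(q)$ only if $x_k \in K$, and the converse is clear. Finally $\sigma(x_k) = x_k$ if and only if $\beta^{q^k} = \beta$, that is, if and only if $p^a \mid k$. So $H \cap \PGL_d(q) = S\la \ophi^{\,p^a} \ra$.
\end{remark}

\subsection{Lattices in $\PSL_d(\Fqt)$}\label{s:PSL}

The determinant induces a homomorphism
\[ D : G \to K^\times/(K^\times)^d \]
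with kernel $\PSL_d(K)$. This kernel is closed, because $(K^\times)^d = t^{d\mathbb{Z}}(\cO^\times)^d$ and $(\cO^\times)^d$ is compact.

\begin{lemma}\label{l:det}
We have $|D(S)| = \delta$ and $|D(H)| = \delta p^a$.
\end{lemma}

\begin{proof}
Write $K^\times = t^{\mathbb{Z}} \times \Fq^\times \times P$, where $P = 1 + t\cO$. The determinant of $c \in \mE^\times$ is its norm, and the norm maps $\mE^\times$ onto $\Fq^\times$. Thus $D(S)$ is the factor $\Fq^\times/(\Fq^\times)^d$ of $K^\times/(K^\times)^d$, and has order $\delta$.

The norm of $1 + \beta t$ is $1+y$, so $\det\varphi = (1+y)\det\sigma$, with $\det \sigma \in \Fq^\times$. Hence $|D(H) : D(S)|$ is the order of $1+y$ in $P/P^d$. By Hensel's Lemma $P^b = P$, so $P^d = P^{p^a}$ and this order divides $p^a$. For $j < a$, the element $(1+y)^{p^j} = 1 + y^{p^j}$ does not lie in $P^{p^a} \subseteq 1 + t^{p^a}\cO$. The order is therefore $p^a$.
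\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PSL}]
The group $\G_0$ is generated by its vertex stabilisers, all of which are conjugate in $G$ to $H$. As $D$ takes values in an abelian group,
\[ D(\G_0) = D(H) = D(\Stab_{\G_0}(v)) \quad \text{for every vertex } v. \]
Hence $|\G_0 : \Lambda_0| = |D(H)| = \delta p^a$, and $\G_0 = \Lambda_0 \Stab_{\G_0}(v)$. The second equation shows that $\Lambda_0 v = \G_0 v$, which is the set of all vertices of the same type as $v$. Since $\Lambda_0$ has finite vertex stabilisers, it is a cocompact lattice in the closed subgroup $\PSL_d(K)$. The argument for $\G_0'$ and $\Lambda_0'$ is identical, with $S$ in place of $H$. Statements (1) and (2) say when the two indices equal $1$.
\end{proof}

\section{Relationship with earlier work}\label{s:relationship}

The relations (a) are those of the cyclic algebra of Cartwright and Steger \cite{CS}. The closest antecedents of Section \ref{s:construction} are \cite{LSV} and \cite{Sa}. Sarveniazi obtains a vertex-transitive group from the units of a localised skew polynomial ring, and our $\cA$ is a concrete model of such a ring. From Lubotzky, Samuels and Vishne we have taken the following ideas:
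\begin{itemize}
\item moving $v_0$ by a linear polynomial in $\varphi$, and obtaining vertex-transitivity from a composition series \cite[Propositions 4.1--4.5]{LSV};
\item finding units by comparing degrees \cite[Proposition 3.5]{LSV}; and
\item the operator $(1+\beta t)\sigma$, which they introduce once their lattice has been constructed, in order to write its generators as matrices.
\end{itemize}
The root count in Lemma \ref{l:integral} is a classical fact about the $q$--polynomials of Ore \cite{O}. The use of $D$, and of roots of $1+y$, follows \cite{CRT}.

The simplification comes from using the operator $\varphi$ to \emph{define} the groups, and from using successors to prove generation as well as transitivity. This removes four parts of the earlier arguments.

\begin{enumerate}
\item \emph{The division algebra and its splitting.} The earlier constructions reach $G$ by completing a central division algebra. They split it using the norm criterion \cite[Section 3]{CRT} or local invariants \cite[Proposition 3.1]{LSV}. Our groups lie in $G$ from the outset. We need no reduced norms and no Skolem--Noether Theorem, and we never have to show that $\cA$ spans the matrix algebra.

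\item \emph{The arithmetic behind discreteness and stabilisers.} These facts are quoted from \cite{CS} in \cite{CRT}. In \cite[Section 3]{LSV}, discreteness comes from the compactness of the group at the two ramified places. The stabiliser is found there by identifying a completed order with the ring of matrices over $\cO$, and comparing groups of points over several rings. Here both facts follow from Lemma \ref{l:integral} and property (c).

\item \emph{The vertex-regular subgroup.} In \cite{CRT}, the lattices are found inside the product of a finite group with the vertex-regular Cartwright--Steger lattice, which is defined by a congruence condition in a $d^2$--dimensional representation. Neither that subgroup nor that representation appears above.

\item \emph{The case analysis.} Transitivity on each type is proved in \cite[Sections 4 and 5]{CRT} by induction on distance, first for $d = 3$, and then for $d > 3$ with four cases at the base of the induction. The last paragraph of the proof of Lemma \ref{l:geometry} replaces this, and also covers $d = 2$.
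\end{enumerate}

\end{document}
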